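\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SLt}{\widetilde{\mathbb{SL}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Convex projective four-manifolds and geometric decompositions]{Convex projective four-manifolds, eigenvalues and geometric decompositions}
\author{Claude}
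\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Riolo, Seppi and Slavich: only real hyperbolic pieces can occur in a geometric decomposition of a closed, indecomposable, convex projective 4-manifold. Superrigidity, Benoist's density theorem, the classification of symmetric cones and the centraliser theorem of Islam and Zimmer are all replaced by direct arguments on the eigenvalues of $5\times5$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Thurston geometries that can appear in a closed 4-manifold with a convex projective structure.

Let $\Omega\subset\RP^n$ be open, and convex and bounded in some affine chart. If $\Gamma$ is a discrete torsion-free group of projective automorphisms of $\Omega$, we call $\Omega/\Gamma$ a \emph{convex projective manifold}. It is \emph{indecomposable} when the convex cone over $\Omega$ is not a direct sum of two cones of smaller dimension.

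\subsection{Four-dimensional geometries and decompositions}

A manifold is \emph{geometric} if it carries a locally homogeneous Riemannian metric that is complete and has finite volume. A \emph{geometric decomposition} of a closed manifold is given by a closed two-sided hypersurface whose complementary components, the \emph{pieces}, are geometric. The hypersurface may be disconnected or empty. Benoist \cite{B4} showed that the JSJ pieces of a closed, indecomposable, convex projective 3-manifold are hyperbolic. The main theorem of \cite{RSS} is the analogue in dimension four.

\begin{thm}[Riolo--Seppi--Slavich {\cite[Theorem 1.1]{RSS}}]\label{thm:main}
Let $M$ be a closed, indecomposable, convex projective $4$-manifold. Then every piece of a geometric decomposition of $M$ is real hyperbolic. In particular, if $M$ is geometric then it is real hyperbolic.
\end{thm}

The proof in \cite{RSS} goes through the list of four-dimensional geometries. To exclude closed $\HH^2\times\HH^2$-manifolds, it combines Margulis' superrigidity, Benoist's Zariski density theorem \cite{B2}, the Koecher--Vinberg classification of symmetric cones and Mostow rigidity. To exclude cusped pieces, it uses the theorems of Islam and Zimmer \cite{IZ} on solvable subgroups and centralisers, and in one case it propagates an invariant subspace from piece to piece.

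We prove Theorem \ref{thm:main} without any of these tools. We keep the list of geometries and of their cusps. Beyond the Hilbert metric, the only fact that we quote from convex projective geometry is Vey's irreducibility theorem of 1970. The other two main results of \cite{RSS}, on locally symmetric spaces and on Euler characteristics, are not treated here.

\subsection{The proof of Theorem \ref{thm:main}}

We view $\Gamma=\pi_1(M)$ as a group of $5\times5$ matrices preserving a convex cone. By compactness of $M$, the largest and smallest moduli of the eigenvalues of a non-trivial element are uniformly apart, and the two corresponding spectral projections preserve the closed cone. From this we obtain four restrictions on $\Gamma$.
\begin{enumerate}
\item Solvable subgroups are virtually abelian, because there are no non-trivial unipotents.
\item A non-trivial element of a subgroup $\Z^3$ has virtually abelian centraliser. The reason is that the five weights of $\Z^3$ must be the vertices of a tetrahedron and a point inside it.
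\item Two non-abelian free subgroups never commute. Since $3+3>5$, one of them would essentially act through $\SL_2$, and positivity of the top eigenvalue contradicts a trace identity.
\item $\Gamma$ is not a cocompact irreducible lattice in $\PSL_2(\R)\times\PSL_2(\R)$. Otherwise, words of the form $g^nhg^{-m}h^{-1}$ would produce an element whose centraliser is both cyclic and isomorphic to $\Z^2$.
\end{enumerate}
Together with Vey's theorem, these exclude all the unwanted geometries except closed complex hyperbolic surfaces, which have non-zero Pontryagin class.

\subsection{Related work}

The division into cases comes from \cite{RSS}. So does the use of the Pontryagin class, whose vanishing goes back to Avez and Kobayashi \cite{A,Kob}. Restrictions (1) and (2) are also consequences of \cite{IZ}, which is how they are obtained in \cite{RSS}. The configuration in (2) is the one around the codimension-one simplices of Benoist and Bobb \cite{B4,Bobb}.

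The lemmas of Section \ref{sec:prel} are known, and we prove them for completeness. The first is standard in non-positive curvature \cite[Chapter II.6]{BH} and was used for convex domains in \cite{IZ2}. For the second, compare \cite[Proposition 2.1]{CLT} and \cite{Bcones}. The link between axes and centralisers in Lemma \ref{lem:axis} belongs to the rank-one theory of Islam and Zimmer \cite{I,Z}, and building proximal elements from limits of rank one is a classical device \cite{AMS,Bcones}. Our contribution lies in the direct proofs of (2), (3) and (4).

Tamburelli \cite{Tam} has recently shown that $M$ has positive simplicial volume. This gives another way to exclude many geometries in the closed case, though not $\HH^2\times\HH^2$ or $\HH^2(\C)$. Our arguments use the dimension in an essential way, and do not settle the question of \cite{RSS} about higher dimensions.

\subsection*{Structure of the paper}
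Section \ref{sec:prel} contains the basic facts on eigenvalues and proves (1). We prove (2) and (3) in Section \ref{sec:commuting}, (4) in Section \ref{sec:lattices}, and Theorem \ref{thm:main} in Section \ref{sec:4d}.

\section{Preliminaries on convex projective manifolds}\label{sec:prel}

From now on $M=\Omega/\Gamma$ is a closed, indecomposable, convex projective 4-manifold, not necessarily orientable. It is aspherical, and its finite covers satisfy the same hypotheses. We write $Z(g)$ for the centraliser of $g$ in $\Gamma$.

\subsection{The cone}

Let $C\subset\R^5$ be one of the two open convex cones over $\Omega$. Its closure $\Cb$ contains no line. Indecomposability means that there is no linear projection $p\neq0,1$ such that both $p$ and $1-p$ map $\Cb$ into itself. We identify each element of $\Gamma$ with its unique representative that has determinant $\pm1$ and preserves $C$.

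\begin{thm}[Vey \cite{Vey}; see {\cite[Theorem 5.1]{Bsurvey}}]\label{thm:vey}
Every finite-index subgroup of $\Gamma$ acts irreducibly on $\R^5$.
\end{thm}

As $5$ is odd, the action on $\C^5$ is irreducible as well.

Write $x\le y$ if $y-x\in\Cb$. Up to normalisation, the Hilbert metric of $\Omega$ is
$$d([x],[y])=\min\{\log(r/s)\ :\ r,s>0,\ sx\le y\le rx\},\qquad x,y\in C.$$
It is proper, and $\Gamma$ acts freely, properly and cocompactly by isometries. Hence there is $\varepsilon>0$ such that every non-trivial element of $\Gamma$ moves every point of $\Omega$ by at least $\varepsilon$.

\begin{lemma}\label{lem:compact}
Let $\Gamma$ act properly and cocompactly by isometries on a proper metric space, and let $g\in\Gamma$. If $d(x_k,gx_k)$ is bounded, then along a subsequence there are $z_k\in Z(g)$ such that $z_kx_k$ converges.
\end{lemma}

\begin{proof}
Passing to a subsequence, choose $\gamma_k\in\Gamma$ such that $\gamma_kx_k$ converges. The elements $\gamma_kg\gamma_k^{-1}$ move the limit by a bounded amount, so we may assume that they are all equal. Take $z_k=\gamma_1^{-1}\gamma_k$.
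\end{proof}

\subsection{Extreme eigenvalues}

For $g\in\Gamma$, let $\lambda_+$ and $\lambda_-$ be the largest and smallest moduli of its eigenvalues. Let $E^\pm\subset\R^5$ be the spectral subspace for the eigenvalues of modulus $\lambda_\pm$, and $P^\pm$ the spectral projection onto it. These projections commute with $Z(g)$.

\begin{lemma}\label{lem:eigen}
Let $g\in\Gamma$ be non-trivial.
\begin{enumerate}
\item There is $x\in C$ with $\lambda_-x\le gx\le\lambda_+x$. In particular $\log(\lambda_+/\lambda_-)\ge\varepsilon$.
\item The restriction of $g/\lambda_\pm$ to $E^\pm$ generates a relatively compact group.
\item $P^\pm$ preserves $\Cb$, and maps $C$ into the interior of $\Cb\cap E^\pm$ in $E^\pm$.
\item $\lambda_\pm$ is an eigenvalue of $g$, with an eigenvector in $\Cb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0\in C$. For $r>\lambda_+$ and $0<s<\lambda_-$, set
$$a=\sum_{k\ge1}r^{-k}g^kx_0,\qquad b=\sum_{k\ge0}s^kg^{-k}x_0,\qquad x=a+b\in C.$$
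Then $gx=ra+sb$, so $sx\le gx\le rx$. These inequalities survive rescaling $x$ or moving it by $Z(g)$. Letting $r\to\lambda_+$ and $s\to\lambda_-$, we get (1) from Lemma \ref{lem:compact}.

For $x$ as in (1), both $g/\lambda_+$ and $(g/\lambda_-)^{-1}$ map the compact neighbourhood $\{y: -x\le y\le x\}$ of $0$ into itself. So their positive powers are bounded, which gives (2). By recurrence in a compact group, there is a sequence of integers $n\to\infty$ along which
\begin{equation}\label{eq:limits}
(g/\lambda_+)^n\to P^+,\qquad (g/\lambda_-)^{-n}\to P^-.
\end{equation}
Thus $P^\pm$ preserves $\Cb$. It is an open map onto $E^\pm$, whence (3). For (4), average $P^\pm x$ over the closure of the group in (2).
\end{proof}

\begin{cor}\label{cor:solvable}
Virtually solvable subgroups of $\Gamma$ are virtually abelian. Finite-index subgroups of $\Gamma$ have trivial centre.
\end{cor}

\begin{proof}
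By the Lie--Kolchin theorem, a virtually solvable subgroup is virtually triangular over $\C$. Commutators of triangular matrices are unipotent, hence trivial by Lemma \ref{lem:eigen}(1). If $g\neq1$, then $Z(g)$ preserves the proper subspace $E^+$, so it has infinite index by Theorem \ref{thm:vey}.
\end{proof}

\section{Commuting subgroups}\label{sec:commuting}

In this section we prove the two restrictions that deal with product geometries.

\subsection{Abelian subgroups of rank three}

\begin{prop}\label{prop:Z3}
If $g\in\Gamma$ is non-trivial and centralises a subgroup isomorphic to $\Z^3$, then $Z(g)$ is virtually abelian.
\end{prop}

\begin{proof}
Since $\Gamma$ is torsion free, $g$ lies in a subgroup $A\cong\Z^3$. Decompose $\R^5=\bigoplus V_w$ into non-zero $A$-invariant subspaces such that all eigenvalues of $a\in A$ on $V_w$ have modulus $e^{w(a)}$. The \emph{weights} $w$ are distinct linear forms on $A\otimes\R\cong\R^3$. By Dirichlet's approximation theorem, for each $t\in A\otimes\R$ there are $a_n\in A$ and $s_n\to+\infty$ with
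\begin{equation}\label{eq:dirichlet}
a_n-s_nt\to0.
\end{equation}

The convex hull $\Pi$ of the weights has dimension three. Otherwise all the weights would agree on some $t\neq0$, and the $a_n$ would violate Lemma \ref{lem:eigen}(1). If $w$ is a vertex of $\Pi$, then some $a\in A$ satisfies $w(a)>w'(a)$ for all other weights $w'$. So the projection onto $V_w$ is the projection $P^+$ of $a$, and it preserves $\Cb$. By indecomposability, the weights cannot all be vertices. Therefore $\Pi$ is a tetrahedron with vertices $w_1,\dots,w_4$, there is a fifth weight $w_0\in\Pi$, and each $V_{w_i}$ is a line $\R e_i$. We choose $e_1,\dots,e_4$ in $\Cb$. Replacing $g$ and the elements of $A$ by their squares, which can only enlarge $Z(g)$, we have $ae_i=e^{w_i(a)}e_i$ for all $a\in A$.

For $I\subset\{0,\dots,4\}$, let $V_I$ be the span of the $e_i$ with $i\in I$, and $p_I$ the coordinate projection onto it. We observe that
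\begin{itemize}
\item[$(*)$] if $t\in A\otimes\R$ and $J\subset I$ is the set where $i\mapsto w_i(t)$ attains its maximum on $I$, then $p_J$ preserves $\Cb\cap V_I$.
\end{itemize}
Indeed, for $j\in J$ and $a_n$ as in \eqref{eq:dirichlet}, the maps $e^{-w_j(a_n)}a_n$ converge to $p_J$ on $V_I$.

If $w_0$ lay on the face of $\Pi$ opposite to $w_i$, then by $(*)$ both $p_{\{i\}}$ and $1-p_{\{i\}}$ would preserve $\Cb$. So $w_0$ is in the interior of $\Pi$. In particular $w_0(g)$ is not maximal, and the space $E^+$ of $g$ is $V_J$ for some $J\subset\{1,\dots,4\}$, say with $1\in J$. The group $Z(g)$ preserves $\ker P^+$ and permutes the extreme rays $\R_+e_j$, $j\in J$, of $\Cb\cap E^+$. Hence a finite-index subgroup $Z_0<Z(g)$ preserves $\R e_1$ and $W=V_{\{0,2,3,4\}}$.

The weights $w_0,w_2,w_3,w_4$ are affinely independent. By $(*)$, the cone $\Cb\cap W$ is therefore preserved by the projection onto each of its four coordinate axes. So its extreme rays are spanned by $e_2,e_3,e_4$ and possibly one of $\pm e_0$, and $Z_0$ permutes them. Thus $Z(g)$ virtually preserves the four lines $\R e_1,\dots,\R e_4$. It is then virtually triangular, and Corollary \ref{cor:solvable} applies.
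\end{proof}

\subsection{Products of free groups}

For $a=\diag(\lambda,\lambda^{-1})$ and $b=(b_{ij})$ in $\SL_2(\C)$, a direct computation gives
\begin{equation}\label{eq:trace}
\tr(aba^{-1}b^{-1})=2-b_{12}b_{21}(\lambda-\lambda^{-1})^2.
\end{equation}

\begin{prop}\label{prop:free}
The group $\Gamma$ does not contain two commuting non-abelian free subgroups.
\end{prop}

\begin{proof}
Suppose that $L_1,L_2$ are such subgroups. Each composition factor of $\C^5$ under $L_1\times L_2$ is a tensor product $U_1\otimes U_2$ of irreducible representations. Call it \emph{large for $L_i$} if $\dim U_i\ge2$. As $L_i$ is not solvable, some factor is large for it. A factor that is large for both groups has dimension $2\cdot2$, and leaves room only for a character. If there is no such factor then, since $3+3>5$, one of the two groups has a single large factor, of dimension two. In either case, for $L=L_1$ or $L=L_2$, there is $\rho\colon L\to\GL_2(\C)$ such that every composition factor of $\C^5$ under $L$ is $\rho$ or a character.

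Let $g\neq1$ belong to the commutator subgroup $L'$. Then $\rho(g)\in\SL_2(\C)$, and the eigenvalues of $g$ are those of $\rho(g)$ together with $1$. By Lemma \ref{lem:eigen}, the real number $\lambda_+>1$ is one of them. So $\tr\rho(g)>2$.

Let $a,b$ be the images under $\rho$ of two non-commuting elements of $L'$. We may assume that $a=\diag(\lambda,\lambda^{-1})$ and that $b$ has eigenvalues $\mu^{\pm1}$, with $\lambda,\mu>1$. By \eqref{eq:trace} we have $b_{12}b_{21}<0$. Put $c=b^n$. Since $\lambda^kc_{11}+\lambda^{-k}c_{22}=\tr(a^kc)\ge2$ for all $k\in\Z$, both $c_{11}$ and $c_{22}$ are real and non-negative. Using the Cayley--Hamilton theorem, we get
$$-1\le c_{11}c_{22}-1=c_{12}c_{21}=b_{12}b_{21}\left(\frac{\mu^n-\mu^{-n}}{\mu-\mu^{-1}}\right)^2.$$
The right-hand side tends to $-\infty$ as $n\to\infty$, a contradiction.
\end{proof}

\section{Irreducible lattices}\label{sec:lattices}

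This section replaces the use of superrigidity in \cite{RSS}. We first show how the cone detects cyclic centralisers.

\subsection{Axes and centralisers}

An element $g\in\Gamma$ is \emph{proximal} if $\dim E^+=1$, and \emph{biproximal} if moreover $\dim E^-=1$. When $E^\pm$ is a line, we denote by $v^\pm$ a generator lying in $\Cb$. Since $C+\Cb=C$, the condition $v^++v^-\in C$ does not depend on the choice of generators.

\begin{lemma}\label{lem:axis}
Let $g\in\Gamma$ be non-trivial.
\begin{enumerate}
\item If $g$ is biproximal, then $Z(g)$ is cyclic if and only if $v^++v^-\in C$.
\item If $Z(g^2)$ is cyclic, then $g$ or $g^{-1}$ is proximal.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that if $Z(g)$ is cyclic, then $u^++u^-\in C$ for all eigenvectors $u^\pm\in\Cb$ of $g$ with eigenvalues $\lambda_\pm$. Take $x$ as in Lemma \ref{lem:eigen}(1), and put $x_k=x+k(u^++u^-)\in C$. Then $\lambda_-x_k\le gx_k\le\lambda_+x_k$. As $\langle g\rangle$ has finite index in $Z(g)$, Lemma \ref{lem:compact} gives integers $j_k$ such that $g^{j_k}[x_k]$ converges in $\Omega$ along a subsequence. Choose norms on $E^\pm$ invariant under $g/\lambda_\pm$. The function
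$$\beta([y])=\log\big(\|P^+y\|/\|P^-y\|\big)$$
is continuous on $\Omega$, and $g$ increases it by $\log(\lambda_+/\lambda_-)>0$. Since $\beta([x_k])$ is bounded, so are the $j_k$. Hence the limit $[u^++u^-]$ of $[x_k]$ lies in $\Omega$, as claimed.

The claim gives one implication of (1). Conversely, if $v^++v^-\in C$, the open segment from $[v^-]$ to $[v^+]$ lies in $\Omega$. The group $Z(g)$ acts on it freely and properly by translations, so it is cyclic.

For (2), suppose that $\dim E^+=2$. Then the two boundary rays of $\Cb\cap E^+$ consist of eigenvectors of $g^2$. If $u^+$ spans one of them, the claim for $g^2$ gives $u^+\in P^+(C)$, against Lemma \ref{lem:eigen}(3). Likewise $\dim E^-\neq2$. As $\dim E^++\dim E^-\le5$, one of the two spaces is a line.
\end{proof}

\subsection{Lattices in $\PSL_2(\R)\times\PSL_2(\R)$}

A lattice in this group is either \emph{reducible}, that is virtually a product of lattices in the factors, or \emph{irreducible}, in which case both projections are injective and have dense image \cite[Chapter V]{Rag}.

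\begin{prop}\label{prop:irreducible}
The group $\Gamma$ is not isomorphic to a cocompact irreducible lattice in $\PSL_2(\R)\times\PSL_2(\R)$.
\end{prop}

\begin{proof}
Suppose it is, and write $(\gamma_1,\gamma_2)$ for the image of $\gamma\in\Gamma$. Passing to a finite-index subgroup, we may assume that the Zariski closure of $\Gamma$ in $\GL_5(\C)$ is connected. For $\gamma\neq1$, neither $\gamma_i$ is trivial, and by cocompactness neither is parabolic. We use two kinds of elements.
\begin{itemize}
\item Call $\gamma$ \emph{regular} if $\gamma_1$ and $\gamma_2$ are hyperbolic. By Lemma \ref{lem:compact} for $\HH^2\times\HH^2$, the group $Z(\gamma)$ acts cocompactly by translations on the product of the two axes. So $Z(\gamma)\cong\Z^2$.
\item Call $\gamma\neq1$ \emph{mixed} if $\gamma_2$ is elliptic. Then $\gamma_1$ is hyperbolic, since $\gamma$ has no fixed point. So $Z(\gamma)$ is a discrete torsion-free subgroup of $\R\times\mathrm{SO}(2)$, and is cyclic.
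\end{itemize}
Mixed elements exist by density, and their non-zero powers are mixed. By Lemma \ref{lem:axis}(2), there is a proximal mixed element.

\smallskip\noindent\emph{A family of biproximal elements.}
Let $g$ be any proximal mixed element, and let $P^\pm$, $\lambda_\pm$, $v^+$ refer to $g$. Consider the polynomial function $f(h)=\tr(P^+hP^-h^{-1})$. The Zariski closure of $\Gamma$ acts irreducibly on $\C^5$. It is therefore reductive, and has a Zariski-dense compact subgroup. By Schur's lemma, the average of $f$ over this subgroup is $\frac15\tr P^+\tr P^-\neq0$. So $f$ does not vanish identically on $\Gamma$, and by connectedness there is $h\in\Gamma$ with $f(h)f(h^{-1})\neq0$.

By recurrence, there is an infinite set $R\subset\mathbb N$ along which \eqref{eq:limits} holds and $g_2^n\to1$. For $n,m\in R$, set
$$\gamma_{n,m}=g^nhg^{-m}h^{-1}.$$
As $n,m\to\infty$, suitable positive multiples of $\gamma_{n,m}$ and of $\gamma_{n,m}^{-1}$ converge to
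$$P^+hP^-h^{-1}\qquad\text{and}\qquad hP^+h^{-1}P^-.$$
These matrices have non-zero traces $f(h)$ and $f(h^{-1})$, and their images are the lines $\R v^+$ and $\R hv^+$. So each has a single non-zero eigenvalue, which is simple. It follows that $\gamma_{n,m}$ is biproximal for large $n,m\in R$, and that its lines $E^+$ and $E^-$ tend to $\R v^+$ and $\R hv^+$.

\smallskip\noindent\emph{First choice: $m\gg n$.}
Fix a large $n\in R$. As $m\to\infty$ in $R$, the second component of $\gamma_{n,m}$ tends to the non-trivial elliptic element $g_2^n$, so it is eventually elliptic. Hence there is a biproximal mixed element. We now take $g$ to be such an element, and choose $h$ and $R$ for it as above.

\smallskip\noindent\emph{Second choice: $m=n$.}
By Lemma \ref{lem:axis}(1) we have $v^++v^-\in C$. Since $f(h^{-1})\neq0$, the vector $P^-hv^+$ is non-zero, hence a positive multiple of $v^-$. By \eqref{eq:limits}, we get $v^++\lambda_-^ng^{-n}hv^+\in C$ for large $n\in R$. Applying $g^n$, we deduce that $v^++hv^+\in C$. As $C$ is open, Lemma \ref{lem:axis}(1) shows that $\gamma_{n,n}$ has cyclic centraliser for large $n\in R$.

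On the other hand, the components of $\gamma_{n,n}\neq1$ are the commutators $[g_i^n,h_i]$. They are neither trivial nor parabolic, so their traces differ from $2$. For $i=1$ we apply \eqref{eq:trace} with $a=g_1^n$ diagonal and $b=h_1$. We find that $b_{12}b_{21}\neq0$, so the trace tends to infinity in absolute value. For $i=2$ we apply it in $\mathrm{SU}(1,1)$, with $a=g_2^n=\diag(e^{i\theta},e^{-i\theta})$ and $b=h_2$. Here $b_{21}=\overline{b_{12}}$, so the trace is $2+4|b_{12}|^2\sin^2\theta$, and thus exceeds $2$. Therefore $\gamma_{n,n}$ is regular for large $n\in R$, and its centraliser is $\Z^2$. This is a contradiction.
\end{proof}

\section{Four-dimensional geometries}\label{sec:4d}

We now prove Theorem \ref{thm:main}, first when the hypersurface is empty and then when it is not. We use the classification of Filipkiewicz and Hillman's description of the cusps, in the following form; see \cite{F} and \cite[Chapter 7]{H}, especially Theorem 7.2 there and its proof.

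\begin{thm}[Filipkiewicz, Hillman]\label{thm:list}
Let $N$ be a piece of a geometric decomposition of a closed aspherical $4$-manifold.
\begin{enumerate}
\item If $N$ is closed, then either $\pi_1(N)$ is virtually solvable, or the geometry of $N$ is one of $\HH^4$, $\HH^2(\C)$, $\HH^2\times\HH^2$, $\HH^3\times\E^1$, $\HH^2\times\E^2$, $\SLt\times\E^1$.
\item Otherwise, $N$ and its cusp sections appear in the table below. Except in the last row, the cusp sections are $\pi_1$-injective in $N$.
\end{enumerate}
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Geometry of $N$ & Cusp sections\\ \hline
$\HH^4$, \ $\HH^3\times\E^1$, \ $\HH^2\times\E^2$, \ $\SLt\times\E^1$ & flat\\
$\HH^2(\C)$, \ $\mathbb F^4$ & $\mathrm{Nil}$\\
$\HH^2\times\HH^2$, irreducible & $\mathrm{Sol}$\\
$\HH^2\times\HH^2$, virtually (closed surface)$\times$(cusped surface) & $\HH^2\times\E^1$\\
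$\HH^2\times\HH^2$, virtually a product of two cusped surfaces & non-geometric
\end{tabular}
\end{center}
\end{thm}

We say that $\HH^3\times\E^1$, $\HH^2\times\E^2$ and $\SLt\times\E^1$ are the \emph{fibred} geometries. A lattice in the isometry group of a fibred geometry meets the radical in a lattice \cite[Corollary 8.28]{Rag}. It is therefore virtually a central extension of a lattice in $\PSL_2(\C)$ or $\PSL_2(\R)$, with kernel $\Z$ or $\Z^2$.

\subsection{Geometric four-manifolds}

\begin{prop}\label{prop:closed}
If $M$ is geometric, then it is real hyperbolic.
\end{prop}

\begin{proof}
We go through Theorem \ref{thm:list}(1), passing freely to finite covers. Corollary \ref{cor:solvable} shows that $\Gamma$ is not virtually solvable and that the geometry is not fibred. The geometry $\HH^2\times\HH^2$ is excluded by Proposition \ref{prop:free} if the lattice is reducible, and by Proposition \ref{prop:irreducible} if it is irreducible.

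For $\HH^2(\C)$ we follow \cite{RSS}. The bundle $C/\Gamma\to M$ has contractible fibres, so there is a smooth equivariant section $\sigma\colon\Omega\to C$. The map $(\xi,t)\mapsto d\sigma(\xi)+t\sigma$ identifies $TM\oplus\R$ with the flat bundle $(\Omega\times\R^5)/\Gamma$. By Chern--Weil theory, the real Pontryagin class $p_1(M)$ vanishes. But a closed complex hyperbolic surface has $c_1^2=3c_2>0$, and so $p_1=c_1^2-2c_2\neq0$.
\end{proof}

\subsection{Geometric decompositions}

Assume now that the hypersurface is non-empty. We first dispose of the last row of the table. For this case \cite{RSS} refers to \cite{H}; we give a direct argument.

\begin{lemma}\label{lem:twocusped}
No piece of $M$ is finitely covered by a product of two cusped surfaces.
\end{lemma}

\begin{proof}
Let $N$ be finitely covered by such a product $S_1\times S_2$. Then $N$ has a single end, and the fundamental group of its cusp section surjects onto $\pi_1(N)$. The adjacent piece $N'$ must come from the same row of the table. So $N$ and $N'$ are the only pieces, and by van Kampen's theorem each of their fundamental groups surjects onto $\Gamma$. Moreover $\chi(M)=\chi(N)+\chi(N')>0$. Since $\Gamma$ is infinite and residually finite, we may pass to a finite cover and assume that $M$ is orientable with $\chi(M)>2$. Then $H^2(M;\Q)\neq0$.

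The image of $\pi_1(S_1)\times\pi_1(S_2)$ has finite index in $\Gamma$. By Theorem \ref{thm:vey}, the space $\C^5$ is a tensor product of representations of the two factors. As $5$ is prime, one factor, say $\pi_1(S_2)$, acts by scalars, and so has trivial image in $\Gamma$. Since $M$ is aspherical, the map $S_1\times S_2\to M$ factors up to homotopy through $S_1$, and is thus zero on $H^2$. By transfer, every class in $H^2(M;\Q)$ vanishes on $N$. The same holds for $N'$. As the closures of $N$ and $N'$ cover $M$, the cup product on $H^2(M;\Q)$ is zero, contradicting Poincar\'e duality.
\end{proof}

\begin{prop}\label{prop:cusped}
Every piece $N$ of $M$ is real hyperbolic.
\end{prop}

\begin{proof}
By Theorem \ref{thm:list}(2) and Lemma \ref{lem:twocusped}, all the cusp sections are $\pi_1$-injective in the adjacent pieces. Hence $\pi_1(N)$ and its cusp groups embed in $\Gamma$.

The fundamental groups of closed $\mathrm{Nil}$- and $\mathrm{Sol}$-manifolds are virtually solvable and not virtually abelian, so Corollary \ref{cor:solvable} excludes the second and third rows of the table. Proposition \ref{prop:free} excludes the fourth.

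If $N$ has a fibred geometry, some finite-index subgroup $H<\pi_1(N)$ has a central element $g\neq1$ and contains a non-abelian free group. The cusp sections are flat, so $H$ also contains $\Z^3$. As $H<Z(g)$, this contradicts Proposition \ref{prop:Z3}. Only $\HH^4$ remains.
\end{proof}

Propositions \ref{prop:closed} and \ref{prop:cusped} together prove Theorem \ref{thm:main}.

\end{document}
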